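\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{{\lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Finitely generated kernels and translated tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of D.~Cohen states that the first characteristic variety of
a hyperplane arrangement can have positive-dimensional components
translated by characters of any order.  We give a short, elementary
proof.  It rests on one estimate for cocycles, which shows that an
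epimorphism of groups with finitely generated kernel pulls
positive-dimensional components back to components.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\A$ be an arrangement of $n$ hyperplanes in $\C^\ell$, and write
$M(\A)$ for its complement.  A character $\rho$ of $\pi_1(M(\A))$ is
specified by its values on the meridians of the hyperplanes, so the
characters form a torus $(\C^*)^n$.  Each of them defines a rank one
local system $\LL_\rho$, and the first characteristic variety of $\A$
is
\[
\Sigma_1(\A)=\{\rho\in(\C^*)^n \mid H^1(M(\A);\LL_\rho)\neq 0\}.
\]
A component of this variety is said to be essential if none of the $n$
coordinates is identically equal to $1$ on it.

The components through the trivial character $\one$ can be read off
from the combinatorics of $\A$, see \cite{CS,Fa,LY}.  Suciu \cite{Su}
discovered that there may also be positive-dimensional components that
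miss $\one$.  These are translated subtori, and he asked which orders
of translation occur.  Cohen \cite[Theorem~2]{Co} showed that all
orders do, using the arrangements $\D_r$ in $\C^3$ defined by
\[
Q(\D_r)=x_1x_2(x_1^r-x_2^r)(x_1^r-x_3^r)(x_2^r-x_3^r).
\]
We reprove his theorem in the following precise form.

\begin{thm} \label{thm:tori}
Let $r\ge 2$.  Among the irreducible components of $\Sigma_1(\D_r)$
are $r-1$ distinct essential curves $C_1,\dots,C_{r-1}$, none
containing $\one$, each of which is a translate of a one-dimensional
subtorus by a character of order $r$.  If $q$ is prime to $r$, then
$C_q$ is not a translate of a subtorus by a character of smaller
order.
\end{thm}

The harder part of this statement is that the curves $C_q$ lie in no
larger component.  The proof in \cite{Co} obtains them from a
component found in \cite{CS}, by means of a deletion-restriction
sequence for local systems.  It then excludes larger components
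through $\one$ by combining the tangent cone theorem with the
description of resonance varieties in \cite{Fa,LY}.  A second proof is
due to Dimca \cite{Di1,Di2}, who traced the curves $C_q$ to a pencil
with a multiple fiber.  Artal, Cogolludo, and Matei \cite{ACM}
developed this approach in the language of orbifolds, and Denham and
Suciu \cite[\S5]{DS} applied it to pointed multinets.  On this route,
the identification of the components relies on Arapura's structure
theorem \cite{Ar}, and hence on Hodge theory.

We use the same arrangements and the same pencil, but replace the
structure theory by a direct estimate.  The underlying idea, that an
affine action of a group on a line may be forced to be trivial on a
finitely generated normal subgroup, appears in work of Delzant
\cite[\S4.3]{De}, who argues with a discrete valuation and its
Bruhat--Tits tree.  With the ordinary absolute value, the argument
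reduces to the triangle inequality, and it applies to an \emph{open}
set of characters.  This openness is what identifies the components.

The estimate is carried out in Section~\ref{sec:kernels}.  In
Section~\ref{sec:tori}, we map the group of $\D_r$ onto $\Z*\Z_r$ and
deduce Theorem~\ref{thm:tori}.  Only textbook facts about fundamental
groups and algebraic varieties are needed.  In particular, no result
of \cite{Ar} or \cite{Co} is used.

\section{Kernels} \label{sec:kernels}

Let $G$ be a finitely generated group, with character group
$\widehat G=\Hom(G,\C^*)$.  For $\rho\in\widehat G$, a cocycle is a
function $c:G\to\C$ with
\[
c(xy)=c(x)+\rho(x)c(y),
\]
and $H^1(G;\C_\rho)$ is the space of cocycles modulo the coboundaries,
which are the multiples of $\rho-1$.  Since
$c(x^{-1})=-\rho(x)^{-1}c(x)$, every cocycle satisfies
\begin{equation} \label{eq:conj}
c(xyx^{-1})=\rho(x)c(y)+(1-\rho(y))c(x).
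\end{equation}
The set $\Sigma_1(G)=\{\rho\mid H^1(G;\C_\rho)\neq0\}$ is Zariski
closed in the affine algebraic group $\widehat G$, and
$\Sigma_1(\A)=\Sigma_1(\pi_1(M(\A)))$; see, for instance, \cite{Hi}.

If $G\to\Gamma$ is an epimorphism with kernel $K$, we regard
$\widehat\Gamma$ as the closed subgroup of $\widehat G$ consisting of
the characters that are trivial on $K$.  A cocycle on $\Gamma$ is a
coboundary if and only if its pullback to $G$ is one, so
$\Sigma_1(\Gamma)\subset\Sigma_1(G)$.

\begin{thm} \label{thm:kernel}
Let $G\to\Gamma$ be an epimorphism of finitely generated groups whose
kernel $K$ is finitely generated.  Then every positive-dimensional
irreducible component $V$ of $\Sigma_1(\Gamma)$ is an irreducible
component of $\Sigma_1(G)$.
\end{thm}

\begin{proof}
An affine variety of positive dimension is not compact, so there is an
element $g\in G$ for which $|\rho(g)|$ is unbounded as $\rho$ ranges
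over $V$.  Choose a finite generating set $S=S^{-1}$ of $K$, with
$1\in S$.  Since $K$ is normal, there is an integer $N\ge1$ such that
$gsg^{-1}$ is a product of $N$ elements of $S$ for every $s\in S$.
The set
\[
U=\{\rho\in\widehat G \mid |\rho(g)|>2^N \text{ and }
|\rho(s)|<2 \text{ for all } s\in S\}
\]
is open in the classical topology.  It meets $V$, because characters
in $V$ are trivial on $S$.  We claim that
$U\cap\Sigma_1(G)\subset\Sigma_1(\Gamma)$.

Let $\rho\in U$, and let $c$ be a cocycle for $\rho$ that is not a
coboundary.  As $\rho(g)\neq1$, we may subtract a coboundary to
arrange that $c(g)=0$.  Pick $s\in S$ with $m=|c(s)|$ as large as
possible, and write $gsg^{-1}=s_1\cdots s_N$ with $s_i\in S$.  By
\eqref{eq:conj},
\[
|\rho(g)|\,m=|c(gsg^{-1})|
=\Bigl|\sum_{i=1}^N\rho(s_1\cdots s_{i-1})\,c(s_i)\Bigr|\le 2^Nm.
\]
Hence $m=0$, and $c$ vanishes on $K$.  Now take $x\in G$ with
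$c(x)\neq0$.  For $y\in K$, equation \eqref{eq:conj} reads
$0=(1-\rho(y))c(x)$, so $\rho$ is trivial on $K$.  Thus both $\rho$
and $c$ descend to $\Gamma$, which proves the claim.

Let $W$ be an irreducible component of $\Sigma_1(G)$ containing $V$.
The set $U\cap W$ is non-empty and classically open in $W$, so it is
Zariski dense in $W$.  By the claim, $W\subset\Sigma_1(\Gamma)$, and
therefore $W=V$.
\end{proof}

We apply this to $\Gamma_r=\Z*\Z_r=\langle a,b\mid b^r\rangle$.  Write
a character of $\Gamma_r$ as the pair $(u,w)$ of its values on $a$ and
$b$, and put $\zeta=\exp(2\pi\sqrt{-1}/r)$.  Then $\widehat\Gamma_r$
is the disjoint union of the curves
\[
C_q=\{(u,\zeta^q)\mid u\in\C^*\},\qquad 0\le q\le r-1.
\]

\begin{cor} \label{cor:free}
If a finitely generated group $G$ maps onto $\Gamma_r$ with finitely
generated kernel, then $C_1,\dots,C_{r-1}$ are irreducible components
of $\Sigma_1(G)$.
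\end{cor}

\begin{proof}
The values $c(a)$ and $c(b)$ of a cocycle on $\Gamma_r$ are subject
only to the condition $(1+w+\dots+w^{r-1})c(b)=0$, which is empty when
$w\neq1$.  In that case the cocycles form a plane and the coboundaries
a line.  So, for $q\neq0$, the component $C_q$ of $\widehat\Gamma_r$
lies in $\Sigma_1(\Gamma_r)$, and Theorem~\ref{thm:kernel} applies.
\end{proof}

\begin{rem}
Neither hypothesis on $K$ or $V$ in Theorem~\ref{thm:kernel} can be
omitted.  The free group $F_2$ has $\Sigma_1(F_2)=(\C^*)^2$, so the
conclusion fails for $F_2\to\Gamma_r$.  It also fails for the
projection $F_2\times\Z\to\Z$ and the zero-dimensional component
$\{\one\}$ of $\Sigma_1(\Z)$.
\end{rem}

\section{Translated Tori} \label{sec:tori}

Fix $r\ge2$.  Let $M=M(\D_r)$, let $X=M\setminus\{x_3=0\}$, and let
$B=\C\setminus\{0,1\}$.  The group $\pi_1(B)$ is freely generated by
positive loops $a$ about $0$ and $b$ about $1$.  The pencil mentioned
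in the introduction is the map $f:X\to B$ given by
\begin{equation} \label{eq:pencil}
f=\frac{x_1^r(x_2^r-x_3^r)}{x_2^r(x_1^r-x_3^r)},\qquad
1-f=\frac{x_3^r(x_1^r-x_2^r)}{x_2^r(x_1^r-x_3^r)}.
\end{equation}
The next statement is an instance of the known exact sequence for
orbifold fundamental groups, compare \cite{CKO}.  In this case it can
be checked directly.

\begin{prop} \label{prop:pencil}
The map $f$ induces an epimorphism $\pi_1(M)\to\Gamma_r$ with finitely
generated kernel.
\end{prop}

\begin{proof}
Setting $y_i=x_i^{-r}$ exhibits $X$ as a finite covering of the space
$Y$ of triples $(y_1,y_2,y_3)$ of distinct non-zero numbers, and
$f=(y_2-y_3)/(y_1-y_3)$.  A point of $Y$ has a unique expression
\[
(y_1,y_2,y_3)=d\cdot(1-t,\ \la-t,\ -t),\qquad
d\in\C^*,\quad \la,t\in B,\quad t\neq\la,
\]
and in these coordinates $f=\la$.  The projection $(\la,t)\mapsto\la$
from the space of pairs of distinct points of $B$ to $B$ is a fiber
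bundle \cite{FN}.  Hence $f:X\to B$ is a fibration, and its fiber $F$
over $\la$ is a finite covering of $\C^*\times(B\setminus\{\la\})$.
In the coordinates $\xi_i=1/x_i$, this fiber is a Zariski open subset
of the surface
\[
\la\xi_1^r-\xi_2^r+(1-\la)\xi_3^r=0,
\]
which is irreducible, being the cone over a smooth plane curve.  So
$F$ is connected, the group $\pi_1(F)$ is finitely generated, and
there is an exact sequence
\[
\pi_1(F)\longrightarrow\pi_1(X)\xrightarrow{\ f_*\ }\pi_1(B)
\longrightarrow1.
\]

The hypersurface $M\cap\{x_3=0\}$ is smooth and connected, so
$\pi_1(M)$ is the quotient of $\pi_1(X)$ by the normal closure of one
meridian $\gamma$ about it.  By \eqref{eq:pencil}, the function $1-f$
vanishes to order exactly $r$ along this hypersurface, so
$f_*(\gamma)$ is conjugate to $b^r$.  Being surjective, $f_*$ maps the
normal closure of $\gamma$ onto that of $b^r$.  It therefore induces
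an epimorphism $\pi_1(M)\to\Gamma_r$ whose kernel is the image of
$\pi_1(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
By Proposition~\ref{prop:pencil} and Corollary~\ref{cor:free}, the
curves $C_1,\dots,C_{r-1}$ are irreducible components of
$\Sigma_1(\D_r)$.  They are the non-trivial cosets of the subtorus
$C_0$ in the closed subgroup $\widehat\Gamma_r$ of $(\C^*)^{3r+2}$.
The coset $C_q$ is the translate of $C_0$ by the character
$(\zeta,\zeta^q)$, which has order $r$.  If $q$ is prime to $r$, then
$\zeta^q$ has order $r$, so $C_q$ contains no character of smaller
order.

Finally, the character $(u,w)$ takes the value
$u^{\ord_H(f)}w^{\ord_H(1-f)}$ on a meridian of $H\in\D_r$.  Listing
the hyperplanes in the order of the factors of $Q(\D_r)$, we find from
\eqref{eq:pencil} that
\[
C_q=\bigl\{(u^r,v^r,\underbrace{\zeta^q,\dots,\zeta^q}_{r},
\underbrace{v,\dots,v}_{r},\underbrace{u,\dots,u}_{r})
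\mid uv\zeta^q=1\bigr\}.
\]
These are the tori of \cite[\S3]{Co}.  For $q\neq0$, no coordinate is
identically $1$, so $C_q$ is essential.
\end{proof}

Taking $r=n+1$ recovers the last result of \cite{Co} as well.

\begin{cor}
For each $n\ge1$, the variety $\Sigma_1(\D_{n+1})$ has at least $n$
essential positive-dimensional components that are translated tori not
containing $\one$.
\end{cor}

\end{document}
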